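\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tl}{\operatorname{tail}}
\newcommand{\hd}{\operatorname{head}}

\title{\bf Vertex numbers of homology spheres and manifolds\\ with a given fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely presented group, and let $m$ be the least number of vertices of a simplicial complex with fundamental group $G$. We prove that, for $d\geq\max\{5,m\}$, the smallest combinatorial $d$-manifold with fundamental group $G$ has between $dm/(C\log^2 2m)$ and $(d+2)m$ vertices, where $C$ is an absolute constant. The same estimate relates $\ZZ_2$-homology spheres to $\ZZ_2$-acyclic complexes. In particular, for each $c$, the combinatorial $d$-manifolds with at most $cd$ vertices, taken over all dimensions $d$, have only finitely many fundamental groups.

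For the lower bound we show that the homotopy groups of an $n$-vertex combinatorial $d$-manifold, up to any fixed degree, are carried by a random set of $O(c\log^2 2c)$ vertices, where $c=n/d$. The upper bound comes from an explicit thickening of an arbitrary simplicial complex. For free groups it is optimal up to a constant factor.
\end{abstract}

\section{Introduction and results}

Throughout, simplicial complexes are finite and contain the empty face. We write $V(K)$ for the vertex set of $K$, $|K|$ for its geometric realization, and $\Lk_K(\sigma)$ for the link of a face $\sigma$. For $W\subseteq V(K)$, the faces contained in $W$ form the \emph{induced subcomplex} $K[W]$. Logarithms are natural unless a base is shown.

A complex is a \emph{combinatorial $d$-manifold} if all its vertex links are piecewise-linear (pl) $(d-1)$-spheres. We always take $d\geq 1$. If pl $(d-1)$-balls also occur as links, we speak of a combinatorial manifold \emph{with boundary}. Let $\Lambda$ be $\ZZ$ or a field. A \emph{$\Lambda$-homology $d$-sphere} will mean a combinatorial $d$-manifold with the $\Lambda$-homology of $S^d$. A complex is \emph{$\Lambda$-acyclic} if it has the $\Lambda$-homology of a point. Spaces whose fundamental group is mentioned are understood to be connected.

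A pair of spaces $(X,A)$ is \emph{$k$-connected} if, for $0\leq j\leq k$, every map $(I^j,\partial I^j)\to(X,A)$ of the $j$-cube is homotopic, as a map of pairs, to a map into $A$. The inclusion of $A$ then induces isomorphisms on homotopy and homology groups in degrees less than $k$.

Bagchi and Datta \cite{bd} bounded the size of a $\ZZ_2$-homology $d$-sphere by deleting the vertices of a facet. This turns an $n$-vertex homology sphere into an acyclic complex on $n-d-1$ vertices. Our first result says that, in low degrees, one can essentially divide by the dimension instead of subtracting it.

\begin{theo}\label{t1}
For every $k\geq 1$ there is a constant $C_k\geq 3$ with the following property. Let $M$ be an $n$-vertex combinatorial $d$-manifold, let $c=n/d$, and let $t\geq C_k\,c\log^2 2c$ be an integer. Let $W$ be the set obtained by drawing $t$ vertices of $M$ independently and uniformly. Then $(M,M[W])$ is $k$-connected with probability at least $2/3$.

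In particular, $(M,L)$ is $k$-connected for some induced subcomplex $L$ with at most $2C_k\,c\log^2 2c$ vertices.
\end{theo}

In the opposite direction, multiplying by the dimension is enough to turn any complex into a manifold.

\begin{theo}\label{t2}
Let $K$ be an $m$-vertex simplicial complex of dimension $e\geq 0$, and let $d\geq\max\{1,m-2\}$. Then there is a combinatorial $(d+1)$-manifold with boundary $N$, on at most $(d+2)m$ vertices, such that $N$ is homotopy equivalent to $K$ and $(N,\partial N)$ is $(d-e)$-connected. If $K$ is $\Lambda$-acyclic, then $\partial N$ is a $\Lambda$-homology $d$-sphere.
\end{theo}

For a finitely presented group $G$, let $\kappa(G)$ be the least number of vertices of a simplicial complex with fundamental group $G$. This is the \emph{Karoubi--Weibel complexity} of Babenko and Moulla \cite{bm}. For a field $\FF$, let $\kappa_\FF(G)$ be the corresponding minimum over $\FF$-acyclic complexes, and let it be infinite if there are none. Together, Theorems \ref{t1} and \ref{t2} give our main result.

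\begin{theo}\label{t3}
There is an absolute constant $C$ for which the following hold.
\begin{enumerate}
\item[$(a)$] Let $m=\kappa(G)$ and $d\geq\max\{5,m\}$. The least number $n$ of vertices of a combinatorial $d$-manifold with fundamental group $G$ satisfies
\[
\frac{d\,m}{C\log^2 2m}\;\leq\; n\;\leq\;(d+2)\,m .
\]
\item[$(b)$] Let $m=\kappa_\FF(G)$ be finite and $d\geq\max\{5,m\}$. The least number $n$ of vertices of an $\FF$-homology $d$-sphere with fundamental group $G$ satisfies the same two inequalities.
\end{enumerate}
Both lower bounds are valid for every $d\geq 3$. If $\kappa_\FF(G)$ is infinite, then $G$ is not the fundamental group of an $\FF$-homology sphere of dimension $d\geq 3$.
\end{theo}

We record three further consequences: a finiteness theorem, a recognition theorem for spheres, and an estimate for torsion.

\begin{cor}\label{t4}
Fix $c$ and $k$. As $M$ ranges over the connected combinatorial manifolds, of all dimensions, with at most $c\dim M$ vertices, the groups $\pi_k(M)$ and $H_k(M;\ZZ)$ fall into finitely many isomorphism classes.
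\end{cor}

\begin{cor}\label{t5}
For each $c$ there is a polynomial-time algorithm for the following problem. Given the list of faces of a combinatorial $d$-manifold with $d\geq 5$ and at most $cd$ vertices, decide whether it is a pl sphere.
\end{cor}

\begin{cor}\label{t6}
For each $k\geq 1$ there is a constant $C_k'$ with the following property. Let $A\neq 0$ be a finite abelian group, $b=(\log|A|)^{1/(k+1)}$ and $d\geq C_k'b$. The least number of vertices of a combinatorial $d$-manifold $M$ for which $H_k(M;\ZZ)$ has torsion subgroup $A$ lies between $db/(C_k'\log^2(b+2))$ and $C_k'\,db$.
\end{cor}

The constants in Theorem \ref{t1} are large. When $n<3d$, a separate argument gives explicit bounds.

\begin{theo}\label{t7}
Let $M$ be an $n$-vertex combinatorial $d$-manifold. Suppose that, over some field, $M$ has two linearly independent cohomology classes of positive degrees $k$ and $j$. Then $n\geq 3d+3-2k-j$.
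\end{theo}

\begin{cor}\label{t8}
Let $d\geq 3$ and $k\geq 1$. An $\FF$-homology $d$-sphere with at most $3d-3k+1$ vertices is $k$-connected.
\end{cor}

\begin{remark}
Let $M$ be an $n$-vertex combinatorial $d$-manifold with $d\geq 3$ and fundamental group $G\neq 1$. Brehm and K\"uhnel \cite{bk} proved that $n\geq 2d+3$, and Pave\v si\'c \cite{p} proved that $n\geq 3d+1$ unless $G$ is free. The proof of a conjecture of Kalai by Murai and Novik \cite{mn} gives $n\geq(d+1)(1+\sqrt r)$, where $r$ is the least number of generators of $G$. Deleting a facet gives $n\geq d+1+\kappa(G)$. This last method, due to \cite{bd}, was carried further by Govc, Marzantowicz, Michalak and Pave\v si\'c \cite{gmmp}, who classified the groups with $\kappa(G)\leq 8$.

All these bounds would allow every finitely presented two-generator group to occur with $(3+o(1))d$ vertices as $d\to\infty$. By Corollary \ref{t4}, only finitely many groups do so, and this stays true when $3$ is replaced by any constant.
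\end{remark}

\begin{remark}
The free group of rank $r$ has $\kappa\sim\sqrt{2r}$. So the bound of Murai and Novik shows that the upper estimate in Theorem \ref{t3}$(a)$ can be improved, in general, by at most a constant factor. Linear upper bounds in $d$ also follow by taking the product of a fixed manifold with a sphere, but the coefficient is then the vertex number of that manifold. Theorem \ref{t2} replaces it by the vertex number of an arbitrary complex, which is what makes the two bounds comparable.
\end{remark}

\begin{remark}
An integral homology sphere satisfies the lower bound of Theorem \ref{t3}$(b)$ for every field, and Theorem \ref{t2} produces integral homology spheres from $\ZZ$-acyclic complexes. We do not prove that these two bounds are comparable. Also, our results concern high dimensions. They do not advance the conjecture of Bj\"orner and Lutz \cite{bl} that the Poincar\'e $3$-sphere needs $16$ vertices.
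\end{remark}

\begin{remark}
By a theorem of S.~P.~Novikov (see \cite{vkf}), no algorithm recognizes the $d$-sphere when $d\geq 5$. The algorithm of Corollary \ref{t5} uses a finite table depending on $c$. Novikov's theorem implies that this table cannot be computed from $c$.
\end{remark}

\begin{remark}
For $k<d/2$, it follows from \cite{bk} that a combinatorial $d$-manifold with at most $2d+3-k$ vertices is $k$-connected. For homology spheres over a field, Corollary \ref{t8} improves this whenever $d>2k+2$. The arXiv version of \cite{p} states that $\ZZ_p$-homology $d$-spheres with at most $3d$ vertices are spheres. The argument there establishes only simple connectivity, and for odd $p$ the $13$-vertex triangulation of $SU(3)/SO(3)$ in \cite{l} is a counterexample. We do not use that statement.

The coefficient $3$ in Theorem \ref{t7} is optimal. Klee and Novik \cite{kn} triangulated $S^k\times S^{d-k}$ with $2d+4$ vertices, and a connected sum of two copies has $3d+7$ vertices.
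\end{remark}

\begin{remark}
Averages over induced subcomplexes were used to bound Betti numbers in \cite{bd2} and numbers of generators in \cite{mn}. Theorem \ref{t1} has to control relations as well. Its proof borrows the method of dependent random choice from extremal graph theory (see \cite{fs}) and combines it with the Lov\'asz local lemma. The local lemma was used by Newman \cite{n}, in a different way, to construct small complexes. The polytope in Section 4 is a generic Lipschitz polytope; for its combinatorics and the related triangulations of root polytopes, see \cite{gp,ehr}. The idea of obtaining a small manifold as the boundary of a union of facets of a polytope appears in \cite{kn}. The proof of Theorem \ref{t7} uses products of zero-divisors, as in Farber's work on motion planning \cite{f}.
\end{remark}

\section{Preliminaries and definitions}

We regard a point $p\in|K|$ as a probability vector on $V(K)$. Its \emph{support} $\supp p$ is then a face of $K$. For a face $\sigma$, the set $\{p:\supp p\supseteq\sigma\}$ is open. For $W\subseteq V(K)$, the open set $\{p:W\cap\supp p\neq\emptyset\}$ deformation retracts onto $|K[W]|$.

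Simplicial maps $\varphi,\psi\colon T\to K$ are \emph{contiguous} if $\varphi(\theta)\cup\psi(\theta)\in K$ for all $\theta\in T$. The straight-line homotopy then joins them, and it is stationary wherever they agree.

The standard triangulation of the cubical grid of mesh $1/s$ in $I^j$ has edges in the directions $\pm v/s$, where $v$ is a non-zero $0/1$ vector. So $I^j$ has arbitrarily fine triangulations in which every vertex has at most $2^{j+1}$ neighbours.

A pure complex is \emph{shellable} if its facets can be ordered so that each facet after the first meets the union of the earlier ones in a union of one or more of its codimension-one faces. We count $\{\emptyset\}$ as a sphere of dimension $-1$. In a combinatorial manifold with boundary, a non-empty face lies in the boundary exactly when its link is a ball.

The following known results will be used.

\begin{prop}[general position, {\cite[Chapter 5]{rs}}]\label{gp}
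Let $Y$ be a closed pl manifold and $Z$ a compact subpolyhedron. If $j+\dim Z<\dim Y$, then any map $I^j\to Y$ can be moved off $Z$ by an arbitrarily small homotopy. Hence $(Y,Y\setminus Z)$ is $(\dim Y-\dim Z-1)$-connected.
\end{prop}

\begin{prop}[Lov\'asz local lemma, {\cite[Chapter 5]{as}}]\label{lll}
Consider finitely many events, each of probability at most $p$. Suppose that each is mutually independent of all but at most $D$ of the others. If $p(D+1)\leq 1/3$, then with positive probability none of the events occurs.
\end{prop}

\begin{prop}[Danaraj and Klee \cite{dk}]\label{shell}
A shellable complex in which each codimension-one face lies in at most two facets is a pl ball or a pl sphere.
\end{prop}

\begin{prop}[Newman {\cite[Theorem 1]{n}}]\label{newman}
Fix $k\geq 1$. For a finite abelian group $A\neq 0$, consider the simplicial complexes whose $k$th integral homology group has torsion subgroup $A$. The least number of vertices of such a complex lies between two positive multiples of $(\log|A|)^{1/(k+1)}$, with constants depending only on $k$.
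\end{prop}

\begin{prop}[Pave\v si\'c \cite{p}]\label{free}
A connected combinatorial $d$-manifold with $d\geq 3$ and at most $3d$ vertices has free fundamental group.
\end{prop}

\noindent{\bf Question.} Can the factor $\log^2 2m$ be removed from Theorem \ref{t3}?

\section{Random induced subcomplexes}

This section contains the proof of Theorem \ref{t1}. A map of a cube into $M$ in general position meets only large faces. We label each vertex of a fine grid in the cube by a short random list of vertices of such a face. We then replace these lists, one at a time, by single vertices of $W$. The size of the grid is not under our control, and the local lemma makes it irrelevant.

Fix $k$ and $M$, and put
\[
V=V(M),\qquad \lambda=kn/d>1,\qquad \Delta=2^{k+1},\qquad B=6(\Delta^2+1).
\]
For a positive integer $t$, put
\[
Q=2^{2^\Delta}(t+1)^\Delta,\qquad r=\lceil\log_2 (BQ)\rceil,\qquad q=1+\Delta(r+1).
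\]
Both $\log Q$ and $q$ are $O_k(\log 2t)$. Thus there is a constant $C'$, depending only on $k$, with
\[
\log(3BQ\lambda^q)+\frac{\Delta}{2\lambda}\leq C'\log(2t)\log(2\lambda).
\]
Consequently
\begin{equation}\label{e1}
Q\exp\Big(-\frac{t-\Delta}{2\lambda}\Big)\leq\frac{1}{3B\lambda^{q}}
\end{equation}
whenever $t/\log 2t\geq 2C'\lambda\log 2\lambda$. Since $\lambda=kc$, we can choose $C_k\geq 3$, depending only on $k$, so that (\ref{e1}) holds for all $t\geq C_k\,c\log^2 2c$. Fix such a $t$. Let $w_1,\dots,w_t$ be the vertices drawn, and let $W=\{w_1,\dots,w_t\}$.

A \emph{state} is a tuple $\omega=(u,z_1,\dots,z_\Delta)$ with $u\in V$ and $z_i\in V^{r+1}$. There are $n^q$ states. A \emph{test} is a pair $\tau=(\mathcal P,h)$, where $\mathcal P$ is a family of subsets of $\{1,\dots,\Delta\}$ and $h\colon\{1,\dots,\Delta\}\to\{0,1,\dots,t\}$ is a function. There are $Q$ tests.

Given $\omega$ and $\tau$, let $Z_i$ be the set of entries of $z_i$ if $h(i)=0$, and let $Z_i=\{w_{h(i)}\}$ otherwise. Define
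\[
\Gamma(\omega,\tau)=\Big\{v\in V:\ \{v,u\}\cup\bigcup_{i\in J}Z_i\in M\ \text{ for all } J\in\mathcal P\Big\}.
\]
Call $\omega$ \emph{exceptional} if, for some test $\tau$, the set $\Gamma(\omega,\tau)$ has at least $n/(2\lambda)$ elements but is disjoint from $W$. Call the sequence $(w_1,\dots,w_t)$ \emph{good} if at most $(n/\lambda)^q/B$ states are exceptional.

\begin{lemma}\label{l31}
The sequence $(w_1,\dots,w_t)$ is good with probability at least $2/3$.
\end{lemma}

\begin{proof}
Fix $\omega$ and $\tau=(\mathcal P,h)$, and condition on those $w_i$ whose index is a value of $h$. This determines $\Gamma(\omega,\tau)$ and leaves at least $t-\Delta$ independent draws. If $\Gamma(\omega,\tau)$ has at least $n/(2\lambda)$ elements, these draws all miss it with probability at most $\exp(-(t-\Delta)/(2\lambda))$. Sum over all tests and states. By (\ref{e1}), the expected number of exceptional states is at most $(n/\lambda)^q/(3B)$. Now apply Markov's inequality.
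\end{proof}

For the rest of the section, fix a good sequence. In the next two lemmas, $T$ is a simplicial complex in which every vertex has at most $\Delta$ neighbours. Each vertex $x$ of $T$ carries a set $\sigma_x\subseteq V$ with at least $n/\lambda$ elements, and its neighbours are listed in some fixed order.

\begin{lemma}\label{l32}
One can choose, for every vertex $x$ of $T$, a tuple $z_x=(u_x,\rho_x)\in\sigma_x\times\sigma_x^{\,r}$ and a state $\omega_x$ with the following properties.
\begin{enumerate}
\item[$(a)$] If $y_1,\dots,y_s$ are the neighbours of $x$, then $\omega_x$ begins with $(u_x,z_{y_1},\dots,z_{y_s})$.
\item[$(b)$] For every test $\tau$, if $\Gamma(\omega_x,\tau)$ contains all entries of $\rho_x$, then it meets $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose every entry of $z_x$ uniformly from $\sigma_x$. Define $\omega_x$ by $(a)$, and fill its remaining places with fresh uniform elements of $V$. All these choices are independent. Let $E_x$ be the event that $(b)$ fails at $x$.

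The $q$ entries of $\omega_x$ are independent, and each is uniform on a set of size at least $n/\lambda$. So $\omega_x$ equals any given state with probability at most $(\lambda/n)^q$. Since the sequence is good, $\omega_x$ is exceptional with probability at most $1/B$.

Now condition on a non-exceptional value of $\omega_x$. The tuple $\rho_x$ is independent of $\omega_x$. Any set $\Gamma(\omega_x,\tau)$ that misses $W$ has fewer than $n/(2\lambda)$ elements, and so contains less than half of $\sigma_x$. It therefore contains all entries of $\rho_x$ with probability at most $2^{-r}$. Hence
\[
\Pr(E_x)\leq\frac1B+Q\,2^{-r}\leq\frac2B=\frac1{3(\Delta^2+1)}.
\]
The event $E_x$ depends only on the choices made at $x$ and at its neighbours. It is thus mutually independent of the events $E_y$ with $y$ at distance at least $3$ from $x$. At most $\Delta^2$ other vertices lie within distance $2$ of $x$, so Proposition \ref{lll} applies.
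\end{proof}

\begin{lemma}\label{l33}
Suppose that $\bigcup_{x\in\theta}\sigma_x\in M$ for every face $\theta$ of $T$. Let $T_0$ be a subcomplex of $T$ such that $\sigma_x$ meets $W$ for every $x\in V(T_0)$. Then there are simplicial maps $\varphi\colon T\to M$ and $\psi\colon T\to M[W]$ such that $\varphi(x)\in\sigma_x$ for all $x$, and $\varphi$ is homotopic to $\psi$ in $|M|$ relative to $|T_0|$.
\end{lemma}

\begin{proof}
Take $z_x$ and $\omega_x$ from Lemma \ref{l32}. We shall treat the vertices of $T$ one at a time. A treated vertex $x$ has a label $A_x=\{a_x\}$ with $a_x\in W$. The label $A_x$ of an untreated vertex is the set of entries of $z_x$. We maintain the condition
\begin{equation}\label{e2}
\bigcup_{x\in\theta}A_x\in M\qquad\text{for all }\theta\in T.
\end{equation}
At any stage, the \emph{current map} sends a treated vertex $x$ to $a_x$ and an untreated vertex $x$ to $u_x$. It is simplicial by (\ref{e2}).

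Initially the treated vertices are those of $T_0$, and for them we choose $a_x\in\sigma_x\cap W$. Then $A_x\subseteq\sigma_x$ for all $x$, so (\ref{e2}) holds. Let $\varphi$ be the current map at this stage.

Let $x$ be an untreated vertex, with neighbours $y_1,\dots,y_s$. Let $\mathcal P$ consist of the sets $J\subseteq\{1,\dots,s\}$ for which $\{x\}\cup\{y_i:i\in J\}\in T$. If $y_i$ has been treated, choose $h(i)$ with $w_{h(i)}=a_{y_i}$. Put $h(i)=0$ for all other $i$. For the test $\tau=(\mathcal P,h)$ we have
\[
\Gamma(\omega_x,\tau)=\Big\{v\in V:\ \{v,u_x\}\cup\bigcup_{y\in\theta\setminus\{x\}}A_y\in M\ \text{ whenever } x\in\theta\in T\Big\}.
\]
By (\ref{e2}), this set contains every entry of $\rho_x$. By Lemma \ref{l32}$(b)$, it contains some $a_x\in W$. Replace $A_x$ by $\{a_x\}$ and declare $x$ treated. The description of $\Gamma(\omega_x,\tau)$ shows that (\ref{e2}) still holds. Because it involves $u_x$, it also shows that the old and new current maps are contiguous. These two maps agree on $T_0$.

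When all vertices have been treated, the current map is the required $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $O$ be the set of points of $|M|$ whose support meets $W$. It is open and deformation retracts onto $|M[W]|$. By Lemma \ref{l31}, it suffices to show that $(|M|,O)$ is $k$-connected for our good sequence.

Let $f\colon(I^j,\partial I^j)\to(|M|,O)$ with $j\leq k$. By Proposition \ref{gp}, after a small homotopy of pairs, $f$ misses all faces of dimension less than $d-k$. Then every $\supp f(p)$ has at least
\[
\max\{1,\,d-k+1\}\geq d/k=n/\lambda
\]
elements.

For $p\in I^j$, let $U_p=\{p'\in I^j:\supp f(p')\supseteq\supp f(p)\}$. If $p\notin\partial I^j$, delete the points of $\partial I^j$ from $U_p$. The resulting sets form an open cover of $I^j$. Choose a triangulation $T$ of $I^j$, with at most $\Delta$ neighbours at each vertex, so fine that the closed star of every vertex $x$ lies in some $U_{p(x)}$. Put $\sigma_x=\supp f(p(x))$, and let $T_0$ be the subcomplex triangulating $\partial I^j$.

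If $x\in V(T_0)$, then $p(x)\in\partial I^j$, and so $\sigma_x$ meets $W$. Moreover,
\begin{equation}\label{e3}
\bigcup_{x\in\theta}\sigma_x\subseteq\supp f(p)\qquad\text{for all }\theta\in T\text{ and }p\in|\theta|.
\end{equation}
Thus Lemma \ref{l33} applies and gives maps $\varphi$ and $\psi$. By (\ref{e3}), the segment from $f(p)$ to $\varphi(p)$ lies in $|M|$. When $p\in\partial I^j$, both of its ends lie in $O$, and hence so does the whole segment. Therefore $f$ is homotopic, as a map of pairs, to $\varphi$ and then to $\psi$. The image of $\psi$ lies in $O$.

The last sentence of the theorem follows on taking $t=\lceil C_k\,c\log^2 2c\rceil$.
\end{proof}

\section{Thickening a simplicial complex}

This section contains the proof of Theorem \ref{t2}. Put $R=d+3$ and call the elements of $[R]=\{1,\dots,R\}$ \emph{nodes}. Since $m\leq d+2$, we may assume that $V(K)\subseteq[R]\setminus\{R\}$. An \emph{arc} is an ordered pair $(i,j)$ of distinct nodes, with \emph{tail} $i$ and \emph{head} $j$. For a set $\eta$ of arcs, $\tl(\eta)$ and $\hd(\eta)$ denote the sets of its tails and of its heads.

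Choose numbers $\ell_{ij}\in(1,2)$, one for each arc, which are linearly independent over $\mathbb Q$. In the space $\RR^R/\RR(1,\dots,1)$, consider
\[
P=\{x:\ x_i-x_j\leq\ell_{ij}\ \text{ for every arc }(i,j)\}.
\]
This is a polytope of dimension $d+2$ with the origin in its interior. An arc is \emph{tight} at $x\in P$ if its inequality is an equality there. Write $\eta(x)$ for the set of arcs that are tight at $x$.

\begin{lemma}\label{l41}
For $x\in P$, no node is both a tail and a head of $\eta(x)$, and the underlying graph of $\eta(x)$ is a forest.
\end{lemma}

\begin{proof}
If $(i,j)$ and $(j,l)$ were both tight, then $x_i-x_l>2$, which is impossible in $P$. A cycle in the underlying graph would give a relation $\sum\pm\ell_{ij}=0$.
\end{proof}

Let $\varepsilon_1,\dots,\varepsilon_R$ be the unit vectors of $\RR^R$. By Lemma \ref{l41}, the normals $\varepsilon_i-\varepsilon_j$ of the tight inequalities at any point are linearly independent. Thus $P$ is a simple polytope, and
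\[
S=\{\eta(x):x\in P\}
\]
is the boundary complex of its polar. In particular, $S$ is a pl $(d+1)$-sphere. A face $\eta\in S$ corresponds to the face $F_\eta=\{x\in P:\eta\subseteq\eta(x)\}$ of $P$. The facets of $S$ are the sets $\eta(x)$ with $x$ a vertex of $P$, and they are spanning trees on $[R]$. Define the subcomplex
\[
N=\{\eta\in S:\ \tl(\eta)\in K\}.
\]
Each of the $m$ vertices of $K$ is the tail of $d+2$ arcs. So $N$ has at most $(d+2)m$ vertices.

\begin{lemma}\label{l42}
$N$ is homotopy equivalent to $K$, and $N\neq S$.
\end{lemma}

\begin{proof}
Place the vertex $(i,j)$ of $S$ at $\varepsilon_i-\varepsilon_j$. The cones over the faces of $S$ form the normal fan of $P$, which covers the hyperplane $\sum z_i=0$. By Lemma \ref{l41}, a point in the relative interior of a face $\eta$ has the form $y-y'$, where $y$ and $y'$ are probability vectors with the disjoint supports $\tl(\eta)$ and $\hd(\eta)$.

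Every ray from the origin in the hyperplane contains exactly one difference of disjointly supported probability vectors. So $|S|$ is identified with the set of all such differences $y-y'$, and $|N|$ with the set of those for which $y\in|K|$. This is a proper subset, because $R\notin V(K)$. For the same reason, moving $y'$ linearly to $\varepsilon_R$ keeps the two supports disjoint. This deformation retracts $|N|$ onto the copy $\{y-\varepsilon_R:y\in|K|\}$ of $|K|$.
\end{proof}

\begin{lemma}\label{l43}
Let $\eta$ be a non-empty face of $N$. Then $\Lk_N(\eta)$ is a pl ball or a pl sphere, of the same dimension as $\Lk_S(\eta)$. If it is a sphere, then $\dim\eta\geq d+1-e$.
\end{lemma}

\begin{proof}
Fix $i_0\in\tl(\eta)$ and let
\[
g(x)=\sum_{j\neq i_0}\mu_j(x_j-x_{i_0}),
\]
where the numbers $\mu_j>0$ are chosen so that $g$ takes distinct values at the vertices of $P$.

\smallskip\noindent
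{\sf Claim 1.} Let $\eta\subseteq\eta'\in S$. If $x$ minimizes $g$ on $F_{\eta'}$, then $\tl(\eta(x))=\tl(\eta')$. If $x$ maximizes $g$ on $F_{\eta'}$, then $\hd(\eta(x))=\hd(\eta')$.

\smallskip
Let $x$ be the minimizer, and suppose that $j$ is a tail of $\eta(x)$ but not of $\eta'$. By Lemma \ref{l41}, $j$ is not a head of $\eta(x)$. So $j$ meets no arc of $\eta'$, and in particular $j\neq i_0$. Decreasing $x_j$ slightly keeps the point in $F_{\eta'}$ and decreases $g$, a contradiction. The second assertion is proved in the same way, by increasing $x_j$.

\smallskip\noindent
{\sf Claim 2.} If $x$ and $x'$ are adjacent vertices of $F_\eta$ and $g(x')<g(x)$, then $\tl(\eta(x'))\subseteq\tl(\eta(x))$.

\smallskip
The arcs tight at both $x$ and $x'$ form a forest on $[R]$ with two components, and this forest contains $\eta$. By Lemma \ref{l41}, a node that meets one of its arcs is a tail at both points or a head at both points. At most one node $j$ meets none of its arcs, and then $j\neq i_0$. In that case all the other nodes form a single component. So, modulo constants, $x'$ differs from $x$ only in coordinate $j$. Since $g(x')<g(x)$, this coordinate is smaller at $x'$. An arc with tail $j$ therefore cannot be tight at $x'$, for its inequality would then fail at $x$. This proves Claim 2.

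\smallskip
Let $X$ be the set of vertices $x$ of $F_\eta$ with $\eta(x)\in N$. By Claim 1, every face of $N$ containing $\eta$ lies in $\eta(x)$ for some $x\in X$. Hence $\Lk_N(\eta)$ is pure of the asserted dimension, with facets $\eta(x)\setminus\eta$ for $x\in X$. Order $X$ by increasing values of $g$.

Let $x\in X$ and $\eta\subseteq\eta'\subseteq\eta(x)$, and suppose that $\eta'\subseteq\eta(x'')$ for some earlier $x''\in X$. Then $x$ does not minimize $g$ on the polytope $F_{\eta'}$. So $x$ has a neighbour $x'$ in $F_{\eta'}$ with $g(x')<g(x)$. By Claim 2, $x'\in X$. Thus $\eta'$ lies in the codimension-one face $\eta(x)\cap\eta(x')$ of $\eta(x)$, which is shared with an earlier facet. The order is therefore a shelling. By Proposition \ref{shell}, $\Lk_N(\eta)$ is a pl ball or a pl sphere.

If it is a sphere, then it is the whole of the sphere $\Lk_S(\eta)$. In that case the maximizer $x$ of $g$ on $F_\eta$ belongs to $X$. As $\eta(x)$ is a spanning tree, Claim 1 gives
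\[
[R]\setminus\hd(\eta)=\tl(\eta(x))\in K.
\]
Hence $\eta$ has at least $R-(e+1)=d+2-e$ heads, and so at least that many arcs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{l43}, all vertex links of $N$ are pl $d$-balls or pl $d$-spheres. By Lemma \ref{l42}, $N$ is a proper subcomplex of the $(d+1)$-sphere $S$ and has the homotopy type of $K$. So $N$ is an orientable combinatorial $(d+1)$-manifold with non-empty boundary. By Lemma \ref{l43} again, every face of $N$ outside $\partial N$ has dimension at least $d+1-e$. Hence $(N,\partial N)$ is $(d-e)$-connected.

If $K$ is $\Lambda$-acyclic, then so is $N$. The exact sequence of the pair and Lefschetz duality give
\[
\widetilde H_i(\partial N;\Lambda)\cong H_{i+1}(N,\partial N;\Lambda)\cong H^{d-i}(N;\Lambda).
\]
This is $\Lambda$ for $i=d$ and zero otherwise.
\end{proof}

\section{Homology spheres and manifolds}

\begin{lemma}\label{l51}
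Let $L$ be a connected complex with $H_1(L;\FF)=H_2(L;\FF)=0$. Then $L$ has an $\FF$-acyclic subcomplex of dimension at most $3$ with the same $2$-skeleton, and hence with the same fundamental group.
\end{lemma}

\begin{proof}
The boundaries of the $3$-faces span the space of $2$-cycles over $\FF$. Select $3$-faces whose boundaries form a basis of this space, and add them to the $2$-skeleton.
\end{proof}

\begin{lemma}\label{l52}
Let $M$ be an $n$-vertex combinatorial $d$-manifold and let $m\geq 1$. Suppose that every subcomplex $L$ for which $(M,L)$ is $k$-connected has at least $m$ vertices. Then $n\geq dm/(2C_k\log^2 2m)$.
\end{lemma}

\begin{proof}
Let $c=n/d$. If $c\geq m$, the assertion follows from $2C_k\log^2 2m\geq 1$. Otherwise Theorem \ref{t1} gives $m\leq 2C_k\,c\log^2 2c\leq 2C_k\,c\log^2 2m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $C=2\max\{C_2,C_3\}$.

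$(a)$ If $\pi_1(M)\cong G$ and $(M,L)$ is $2$-connected, then $\pi_1(L)\cong G$. So $L$ has at least $\kappa(G)$ vertices, and Lemma \ref{l52} gives the lower bound.

For the upper bound, take an $m$-vertex complex with fundamental group $G$, and apply Theorem \ref{t2} to its $2$-skeleton. Since $d-e\geq 2$, the manifold $\partial N$ is connected and $\pi_1(\partial N)\cong\pi_1(N)\cong G$.

$(b)$ Let $M$ be an $\FF$-homology $d$-sphere with $d\geq 3$ and $\pi_1(M)\cong G$. If $(M,L)$ is $3$-connected, then $\pi_1(L)\cong G$ and $H_1(L;\FF)=H_2(L;\FF)=0$. By Lemma \ref{l51}, $L$ has at least $\kappa_\FF(G)$ vertices. Taking $L=M$ shows that $\kappa_\FF(G)$ is finite, and Lemma \ref{l52} gives the lower bound.

For the upper bound, Lemma \ref{l51} provides an $m$-vertex $\FF$-acyclic complex of dimension $e\leq 3$ with fundamental group $G$. Apply Theorem \ref{t2} to it. Then $\partial N$ is an $\FF$-homology $d$-sphere, and $\pi_1(\partial N)\cong G$ because $d-e\geq 2$.
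\end{proof}

\begin{proof}[Proof of Corollary \ref{t4}]
By Theorem \ref{t1}, applied with $k+1$, these groups agree with those of a complex on at most $2C_{k+1}\,c\log^2 2c$ vertices. There are finitely many such complexes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{t5}]
We may assume $c\geq 1$. Fix $t=\lceil C_2\,c\log^2 2c\rceil$. The algorithm contains the finite list of simply connected complexes on at most $t$ vertices. Given $M$ with $n$ vertices, it examines all $n^t$ sequences of $t$ vertices. By Theorem \ref{t1}, $M$ is simply connected if and only if more than half of these sequences induce a complex on the list.

The algorithm then computes the integral homology of $M$, which takes polynomial time. By the pl Poincar\'e theorem in dimensions $d\geq 5$, $M$ is a pl sphere exactly when it is a simply connected integral homology sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{t6}]
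Let $m$ be the minimum in Proposition \ref{newman}, so that $m$ and $b$ agree up to factors depending only on $k$. Lemma \ref{l52}, applied with $k+1$, gives the lower bound.

For the upper bound, choose $C_k'$ so large that $d\geq\max\{m,2k+2\}$. Apply Theorem \ref{t2} to the $(k+1)$-skeleton of a complex attaining the minimum. The pair $(N,\partial N)$ is $(k+1)$-connected, so $H_k(\partial N;\ZZ)$ has torsion subgroup $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t7}]
Let $\alpha$ and $\gamma$ be the given classes, of degrees $k$ and $j$. Put $Y=|M|^3$. For a cohomology class $\xi$ of $M$, write $\xi_a$ for its pull-back to $Y$ along the $a$th projection. For $1\leq a<b\leq 3$, let $U_{ab}$ be the open set of triples $(p_1,p_2,p_3)$ for which $\supp p_a$ meets $\supp p_b$.

On $U_{ab}$ the coordinatewise minimum of $p_a$ and $p_b$ is non-zero. After normalization it is a point of $|M|$ which depends continuously on the triple, and it is joined to both $p_a$ and $p_b$ by segments in $|M|$. Thus the $a$th and $b$th projections are homotopic on $U_{ab}$, and $\xi_a-\xi_b$ lifts to $H^*(Y,U_{ab})$. It follows that
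\[
\zeta=(\alpha_1-\alpha_2)(\alpha_1-\alpha_3)(\gamma_2-\gamma_3)
\]
lifts to $H^{2k+j}(Y,U)$, where $U=U_{12}\cup U_{13}\cup U_{23}$.

In the K\"unneth decomposition, the part of $\zeta$ that has positive degree in all three factors is
\[
\pm\,\alpha\otimes\gamma\otimes\alpha\ \pm\ \alpha\otimes\alpha\otimes\gamma .
\]
This is non-zero because $\alpha$ and $\gamma$ are linearly independent. So $H^{2k+j}(Y,U)\neq 0$.

The complement of $U$ is the union of the products of three pairwise disjoint faces of $M$. Its dimension is at most $n-3$. By Proposition \ref{gp}, the pair $(Y,U)$ is $(3d-n+2)$-connected. Therefore $2k+j\geq 3d-n+3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{t8}]
Let $M$ be such a homology sphere, with $n$ vertices. Since $d+2\leq n\leq 3d-3k+1$, we have $k<d$. Hence $H_i(M;\ZZ)$ is finite for $1\leq i\leq k$.

Suppose that one of these groups has order divisible by a prime $p$. By the universal coefficient theorem, $H^i(M;\ZZ_p)$ and $H^{i+1}(M;\ZZ_p)$ are both non-zero. Theorem \ref{t7} then gives $n\geq 3d+2-3i\geq 3d+2-3k$, a contradiction. So $H_i(M;\ZZ)=0$ for $1\leq i\leq k$.

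By Proposition \ref{free}, $\pi_1(M)$ is free. Its abelianization vanishes, so it is trivial. The Hurewicz theorem now shows that $M$ is $k$-connected.
\end{proof}

\end{document}
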